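\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[boxruled,vlined]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\tv}{d_{\mathrm{TV}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Private Hypothesis Selection from One Expectation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the private hypothesis selection theorem of Bun, Kamath, Steinke, and Wu. Suppose that one of $m$ known distributions is within total variation distance $\alpha$ of an unknown distribution $P$. The theorem says that, for any constant $\zeta>0$, an $\eps$-differentially private algorithm can select one within distance $(3+\zeta)\alpha$, using $n=O\left(\frac{\log m}{\alpha^2}+\frac{\log m}{\alpha\eps}\right)$ samples and $O(nm^2)$ time.

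Earlier proofs bound the sampling error, bound the error due to privacy, and then show that selection tolerates both. We replace these three arguments by one. The probability of selecting a bad hypothesis is at most a sum of products of independent random variables, and we take its expectation. The proof relies on no earlier theorem, and the only analytic fact it needs is that $e^u\le 1+u+u^2$ for $|u|\le1$.
\end{abstract}

\section{Introduction}

In \emph{hypothesis selection}, we hold a list of candidate distributions and a sample from an unknown distribution $P$, and we want a candidate that is almost as close to $P$ as the best one. Classical methods need a number of samples that is only logarithmic in the length of the list~\cite{Yat85,DL01}. Taking the list to be a cover of a class of distributions then yields a learner for that class.

Bun, Kamath, Steinke, and Wu~\cite{BKSW19} showed that the logarithmic dependence survives under differential privacy~\cite{DMNS06}. Aden-Ali, Ashtiani, and Kamath~\cite[Section~5]{AAK21} later gave the simplest proof we know of, by privatizing the minimum distance estimate. Both proofs treat the randomness of the sample and the randomness of the algorithm as two sources of error, each with its own tail bound. We show that the proof becomes simpler when they are handled together.

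\subsection{Results}

We prove the main theorem of~\cite{BKSW19}, with explicit constants and an arbitrary failure probability.

\begin{theorem}\label{thm:main}
Let $\cH=\{H_1,\dots,H_m\}$ be a set of distributions, let $\eps,\alpha,\zeta>0$, and let $\beta\in(0,1)$. There is an $\eps$-differentially private algorithm that maps a dataset of $n$ points to a hypothesis $\hat H\in\cH$ in time $O(nm^2)$, with the following property. If the points are drawn independently from a distribution $P$, some member of $\cH$ is within total variation distance $\alpha$ of $P$, and
\[
n\ \ge\ \left(\frac{16}{\zeta^2\alpha^2}+\frac{4}{\zeta\alpha\eps}\right)\ln\frac{m^2}{\beta},
\]
then $\tv(P,\hat H)\le(3+\zeta)\alpha$ with probability at least $1-\beta$.
\end{theorem}

For constant $\zeta$, $\beta=1/10$, and $m\ge 2$, the sample bound is $O\left(\frac{\log m}{\alpha^2}+\frac{\log m}{\alpha\eps}\right)$, so this is \cite[Theorem~1.1]{BKSW19} in full. (The case $m=1$ needs no samples.) The same proof recovers the semi-agnostic guarantee of~\cite{AAK21} (Corollary~\ref{cor:agnostic}), and it extends to countably infinite classes (Corollary~\ref{cor:countable}). We do not treat the VC dimension and approximate privacy refinements in~\cite[Section~4]{BKSW19}.

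\subsection{Techniques}

The proof in~\cite{AAK21} scores each hypothesis by its largest discrepancy from the data, and passes the scores to the exponential mechanism~\cite{MT07}. Its accuracy analysis has three parts:
\begin{enumerate}
\item A concentration inequality and a union bound show that the empirical masses of the test sets are probably all accurate.
\item The utility theorem for the exponential mechanism shows that the output probably has a nearly optimal score.
\item On these two events, a deterministic argument compares the output with the best hypothesis through the empirical distribution, carrying both error terms along.
\end{enumerate}
The proof in~\cite{BKSW19} has the same three parts, as well as a case analysis of wins, losses, and draws.

Our starting point is that the first two parts involve the same kind of quantity. The first is proved by bounding the expectation of an exponential of a count. The second is proved by bounding the probability of an output by an exponential of counts. So there is no need to turn either one into a tail bound. We can bound the probability of a bad output for a fixed dataset, and average that bound over the data.

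We design the algorithm so that this average factors over the samples. Each rival $H_j$ accumulates evidence $R_{ij}$ against $H_i$, with one factor per sample, and we select $H_i$ with probability inversely proportional to $\sum_jR_{ij}$. There are no maxima, absolute values, or thresholds. If $H_*$ is a good hypothesis, then $H_i$ is selected with probability at most $\sum_jR_{*j}/R_{i*}$. Each term is a product of $n$ independent factors, and when $H_i$ is bad, each factor has mean less than $1$. We never condition on a good event or estimate the error of an empirical mass.

The other change is that we cap the strength $\lambda$ of the updates, even when the privacy budget would allow more. Privacy requires $\lambda\le\eps/2$, and the factors have small enough mean when $\lambda\le\zeta\alpha/8$. We need about $\log m/(\lambda\zeta\alpha)$ samples, so these two constraints produce the two terms of the sample complexity.

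\subsection{Related Work}

Comparing hypotheses on Scheff\'e sets, and the triangle inequalities that lead to the factor $3$, are due to Yatracos~\cite{Yat85} and Devroye and Lugosi~\cite{DL01}. Mahalanabis and \v{S}tefankovi\v{c}~\cite{MS08} showed that each hypothesis need only be tested on the sets that involve it. The closest work to ours is~\cite{AAK21}: our algorithm is the exponential mechanism with a one-sided, smoothed form of their score and a capped privacy parameter. Our privacy argument is that of McSherry and Talwar~\cite{MT07}, and factoring an exponential moment is the device of Chernoff~\cite{Che52}.

The form of our weights also has a history outside of privacy. For least squares regression, Audibert and Catoni~\cite{AC10} sample a predictor with density inversely proportional to an average, over rivals, of a product over the samples. Baraud~\cite{Bar24} builds related posterior distributions from robust tests, including tests for total variation distance. Khribch and Alquier~\cite{KA26} replace a supremum over rivals by a softmax to allow a PAC-Bayesian analysis. Our contribution is to observe that such weights, built from Scheff\'e sets, reduce the accuracy analysis of private selection to a single expectation, with no loss in the rate or the approximation factor.

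Other recent work concerns running time. Aliakbarpour, Shi, Stevens, and Wang~\cite{ASSW25} give a private algorithm whose running time is nearly linear in $m$, at the cost of more samples. Without privacy, nearly linear time is compatible with the optimal number of samples~\cite{AAC26,KST26}.

\subsection{Organization}

Section~\ref{sec:prelim} fixes definitions. Section~\ref{sec:selection} contains the algorithm and the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:extensions} gives the two corollaries, and Section~\ref{sec:conclusions} lists some questions.

\section{Preliminaries}\label{sec:prelim}

All distributions are on a common measurable space $\cX$. We write $H_i(x)$ for the density of $H_i$ with respect to a measure that dominates all the hypotheses. The distribution $P$ is arbitrary.

\begin{definition}
The \emph{total variation distance} is $\tv(P,Q)=\sup_{A}|P(A)-Q(A)|$, where $A$ ranges over measurable sets. The \emph{Scheff\'e set} of an ordered pair $(H_i,H_j)$ is $A_{ij}=\{x:H_i(x)>H_j(x)\}$.
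\end{definition}

The set $A_{ij}$ maximizes $H_i(A)-H_j(A)$, so $H_i(A_{ij})-H_j(A_{ij})=\tv(H_i,H_j)$.

\begin{definition}[\cite{DMNS06}]
An algorithm $M$ is \emph{$\eps$-differentially private} if $\Pr[M(D)\in S]\le e^\eps\Pr[M(D')\in S]$ for every set $S$ of outputs and all datasets $D,D'\in\cX^n$ that differ in one point.
\end{definition}

As in~\cite{BKSW19}, we charge unit time for testing whether $x\in A_{ij}$, for evaluating $H_i(A_{ij})$, and for operations on real numbers.

\section{A Direct Method for Private Hypothesis Selection}\label{sec:selection}

Throughout, $\eta>0$ is an additive accuracy parameter. For Theorem~\ref{thm:main} we will take $\eta=\zeta\alpha$.

\subsection{Pairwise Comparisons}

For a dataset $D=(X_1,\dots,X_n)$, a parameter $\lambda>0$, and indices $i,j$ (possibly equal), define
\begin{equation}\label{eq:evidence}
f_{ij}(x)=H_i(A_{ij})-\mathbb{I}[x\in A_{ij}],
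\qquad\qquad
R_{ij}=\prod_{t=1}^n e^{\lambda f_{ij}(X_t)}.
\end{equation}
Thus $R_{ij}$ is large when $A_{ij}$ contains fewer points than $H_i$ predicts. The following lemma says that any evidence against a good hypothesis is small compared with the evidence it supplies against a bad one.

\begin{lemma}\label{lem:ratio}
Suppose that $\tv(P,H_*)\le\alpha$, $\tv(P,H_i)>3\alpha+\eta$, and $\lambda\le\eta/8$. Then for every $j$,
\[
\E_{D\sim P^n}\left[R_{*j}/R_{i*}\right]\le e^{-n\lambda\eta/2}.
\]
\end{lemma}

\begin{proof}
Let $X\sim P$ and $Z=f_{*j}(X)-f_{i*}(X)$. Then
\[
\E[Z]=\underbrace{(H_*-P)(A_{*j})}_{\le\,\alpha}
+\underbrace{(P-H_*)(A_{i*})}_{\le\,\alpha}
-\underbrace{(H_i-H_*)(A_{i*})}_{=\,\tv(H_i,H_*)\,>\,2\alpha+\eta}
\ <\ -\eta,
\]
where the last brace uses the triangle inequality. We have $|Z|\le2$ and $\eta<\tv(P,H_i)\le 1$, so $|\lambda Z|\le1$. By independence and the bound $e^u\le1+u+u^2$ for $|u|\le 1$,
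\[
\E\left[R_{*j}/R_{i*}\right]=\left(\E\left[e^{\lambda Z}\right]\right)^n
\le\left(1-\lambda\eta+4\lambda^2\right)^n
\le\left(1-\lambda\eta/2\right)^n
\le e^{-n\lambda\eta/2}.\qedhere
\]
\end{proof}

\subsection{Selection via Inverse Weights}

\begin{algorithm}[H]
\textbf{Input}: Hypotheses $H_1,\dots,H_m$, dataset $D$, privacy parameter $\eps$, accuracy parameter $\eta$.\\
Set $\lambda=\min\{\eps/2,\eta/8\}$, and let $W_i=\sum_{j=1}^mR_{ij}$ with $R_{ij}$ as in \eqref{eq:evidence}.\\
Return $\hat H=H_i$ with probability proportional to $1/W_i$.
\caption{\textsc{Inverse Weight Selection}}\label{alg:main}
\end{algorithm}

\begin{lemma}[Privacy]\label{lem:privacy}
Algorithm~\ref{alg:main} is $\eps$-differentially private.
\end{lemma}

\begin{proof}
The two possible values of $f_{ij}$ differ by $1$, so replacing one point multiplies each $R_{ij}$ by a factor in $[e^{-\lambda},e^\lambda]$. Sums and reciprocals preserve this property, so it holds for $1/W_i$ and for $\sum_k1/W_k$. Their ratio, which is the probability of returning $H_i$, changes by a factor of at most $e^{2\lambda}\le e^\eps$.
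\end{proof}

\begin{lemma}[Utility]\label{lem:utility}
If $D\sim P^n$ and $\tv(P,H_*)\le\alpha$ for some $H_*\in\cH$, then
\[
\Pr\left[\tv(P,\hat H)>3\alpha+\eta\right]\le m^2e^{-n\lambda\eta/2}.
\]
\end{lemma}

\begin{proof}
Fix $i$ with $\tv(P,H_i)>3\alpha+\eta$. Keeping one term from each of two denominators gives
\[
\Pr[\hat H=H_i\mid D]=\frac{1/W_i}{\sum_k1/W_k}\le\frac{W_*}{W_i}\le\sum_{j=1}^m\frac{R_{*j}}{R_{i*}}.
\]
By Lemma~\ref{lem:ratio}, the right side has expectation at most $me^{-n\lambda\eta/2}$. Now sum over all such $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:main} with $\eta=\zeta\alpha$. It is private by Lemma~\ref{lem:privacy}. Since $\frac{2}{\lambda\eta}=\max\left\{\frac{16}{\eta^2},\frac{4}{\eta\eps}\right\}$, the assumption on $n$ makes the bound of Lemma~\ref{lem:utility} at most $\beta$. Each of the $m^2$ numbers $R_{ij}$ takes $O(n)$ time to compute, and the rest takes $O(m^2)$ time.
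\end{proof}

\section{Extensions}\label{sec:extensions}

\subsection{A Semi-Agnostic Guarantee}

Algorithm~\ref{alg:main} does not take $\alpha$ as an input. We may therefore apply Lemma~\ref{lem:utility} with $\alpha$ equal to the unknown distance from $P$ to $\cH$. This gives the following result, first proved (up to constants) in~\cite{AAK21}.

\begin{corollary}\label{cor:agnostic}
Let $D\sim P^n$ with $n\ge\left(\frac{16}{\eta^2}+\frac{4}{\eta\eps}\right)\ln\frac{m^2}{\beta}$. With probability at least $1-\beta$, Algorithm~\ref{alg:main} returns $\hat H$ with $\tv(P,\hat H)\le3\min_i\tv(P,H_i)+\eta$.
\end{corollary}

\subsection{Countably Many Hypotheses}

Both sums in the algorithm can be weighted by a prior. We make no claim about running time here.

\begin{corollary}\label{cor:countable}
Let $H_1,H_2,\dots$ be distributions, let $\pi_1,\pi_2,\dots$ be positive numbers that sum to $1$, and let $\eps,\eta>0$. There is an $\eps$-differentially private algorithm with the following property. For every $P$, every index $*$, and every $\beta\in(0,1)$, if $D\sim P^n$ with $n\ge\left(\frac{16}{\eta^2}+\frac{4}{\eta\eps}\right)\ln\frac{1}{\pi_*^2\beta}$, then its output satisfies $\tv(P,\hat H)\le3\tv(P,H_*)+\eta$ with probability at least $1-\beta$.
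\end{corollary}

\begin{proof}
Keep the same $\lambda$, set $W_i=\sum_j\pi_jR_{ij}$, and return $H_i$ with probability proportional to $\pi_i/W_i$. This is well defined because $e^{-\lambda n}\le W_i\le e^{\lambda n}$, and the proof of Lemma~\ref{lem:privacy} is unchanged. Given $D$, index $i$ is chosen with probability at most
\[
\frac{\pi_iW_*}{\pi_*W_i}\le\frac{\pi_i}{\pi_*^2}\sum_j\pi_j\frac{R_{*j}}{R_{i*}}.
\]
Take expectations using Lemma~\ref{lem:ratio} with $\alpha=\tv(P,H_*)$, and sum over all $i$ with $\tv(P,H_i)>3\alpha+\eta$. The failure probability is at most $\pi_*^{-2}e^{-n\lambda\eta/2}\le\beta$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

Once the selection probabilities are built from products over the samples, one expectation accounts for both the statistical cost and the privacy cost of hypothesis selection. We close with two questions.
\begin{enumerate}
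\item Is there an equally direct proof of the approximate privacy result in~\cite[Section~4]{BKSW19}, where the sample complexity depends on the local size of the class?
\item Our algorithm computes all $m^2$ numbers $R_{ij}$. Can a private algorithm use time nearly linear in $m$ and keep the sample complexity of Theorem~\ref{thm:main}, as asked in~\cite{ASSW25}?
\end{enumerate}

\end{document}
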